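\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trace}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the radius estimate for stable minimal surfaces in metric semidirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Meeks, Mira and P\'erez: in a metric semidirect product $\R^2\rtimes_A\R$, a compact stable minimal surface whose boundary is within distance $r$ of a vertical geodesic has radius bounded in terms of $r$. Besides the classical curvature estimate for stable surfaces, the proof uses the maximum principle for one explicit function and, in the non-unimodular case, one level curve of the height.

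\vspace{.1cm}\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary 53C42.

\vspace{.1cm}\noindent{\it Key words and phrases:} Stable minimal surface, radius estimate, semidirect product, maximum principle.
\end{abstract}
\maketitle

\section{Introduction.}

In this paper we revisit the problem of bounding the intrinsic size of a stable minimal surface in a \emph{metric semidirect product} $X=\R^2\rtimes_A\R$. Here $A$ is any real $2\times2$ matrix, and $X$ is $\R^2\times\R$ with the group law and the left invariant metric
\[
(\p_1,z_1)*(\p_2,z_2)=(\p_1+e^{z_1A}\p_2,\,z_1+z_2),\qquad
\langle\,,\rangle=|e^{-zA}d\p|^2+dz^2 .
\]
The group is called \emph{unimodular} if $\trace(A)=0$, as happens for $\R^3$, ${\rm Nil}_3$ and ${\rm Sol}_3$. The spaces $\mathbb{H}^3$ and $\mathbb{H}^2\times\R$ arise from non-unimodular groups. A general account of these geometries is given in~\cite{mp}, and minimal surfaces in them are studied, for instance, in~\cite{dmr,men,moya,ramos}.

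The lines $\G=\{\p_0\}\times\R$ are the \emph{vertical geodesics} of $X$, and we write $\cW(\G,r)=\{q\in X\mid {\rm dist}_X(q,\G)\le r\}$. The \emph{radius} of a compact surface $M$ is the largest value of the intrinsic distance to $\partial M$. Our goal is the following result of Meeks, Mira and P\'erez~\cite[Theorem~1.1]{mmp}.

\begin{theorem}\label{main}
For every metric semidirect product $X$ and every $r>0$ there is a number $R=R(r)>0$ with the following property. If $\G$ is a vertical geodesic and $M$ is a compact stable minimal surface in $X$ with $\partial M\subset\cW(\G,r)$, then the radius of $M$ does not exceed $R$. Consequently, $\cW(\G,r)$ contains no complete stable minimal surface.
\end{theorem}

The proof in~\cite{mmp}, which is the only earlier one known to us, has two stages. First $M$ is confined to a larger cylinder, with different barriers for different families of groups. Then a complete limit surface inside that cylinder is ruled out. In the non-unimodular case the second stage uses least-area annuli, whose construction rests on an extension of Rado's theorem and on an asymptotic study of Plateau solutions over large circles.

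The proof below needs no Plateau problem, no limit surface and no classification of the groups. If $X$ is unimodular, a quadratic form in $e^{-zA}\p$ has positive Laplacian on $M$ wherever its gradient on $M$ is small, and the estimate follows at once. If $X$ is non-unimodular, we do not try to confine $M$ to a cylinder. We write down a foliation of $X$ by surfaces of constant mean curvature, and use it to show that far from $\partial M$ the surface is almost parallel to a vertical plane. A horizontal curve in that part of $M$ then moves away from $\G$ at a definite speed. It can only leave that part at a point near $\partial M$, hence near $\G$, so it is short.

Several ingredients come from earlier work. Mean convex cylinders over ellipses, and surfaces equidistant from a vertical subgroup, are already used as barriers in~\cite[Section~5]{mmp}. When $A$ has real eigenvalues, our foliation consists of such equidistant surfaces. The mean curvature of a general vertically invariant surface was computed by Moya~\cite{moya}. Lemma~\ref{omori} is a quantitative form of the maximum principle of Omori and Yau~\cite{omori,yau}, proved in the usual way with Calabi's support functions~\cite{calabi}. For earlier applications of that principle to bounded and cylindrically bounded submanifolds, see Jorge and Xavier~\cite{jx} and Al\'{\i}as, Bessa and Dajczer~\cite{abd}.

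Section~\ref{sec:back} collects the standard facts that we need, and Section~\ref{sec:bar} constructs the barrier functions. Theorem~\ref{main} is deduced in Section~\ref{sec:rad} from Theorem~\ref{general}, in which stability is replaced by a curvature bound. No result of~\cite{mmp} is used.

\section{Background material on semidirect products and minimal surfaces.}\label{sec:back}

\subsection{Semidirect products.}
Put $\tau=\trace(A)$ and $D=\det(A)$. Translations in the variable $\p=(x,y)$ are isometries of $X$, and $(\p,z)\mapsto(\p,-z)$ is an isometry onto $\R^2\rtimes_{-A}\R$. We therefore assume throughout that \emph{$\G$ is the $z$-axis and $\tau\ge0$.}

Let $e_1,e_2$ be the standard basis of $\R^2$. The vector fields $E_i=(e^{zA}e_i,0)$, $i=1,2$, and $E_3=\partial_z$ form a left invariant orthonormal frame. We identify $(a_1,a_2)\in\R^2$ with the \emph{horizontal} vector $a_1E_1+a_2E_2$. Since the volume element is $e^{-\tau z}dx\,dy\,dz$,
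\begin{equation}\label{div}
\dv E_1=\dv E_2=0,\qquad \dv E_3=-\tau .
\end{equation}
The map $u=e^{-zA}\p\colon X\to\R^2$ vanishes exactly on $\G$ and satisfies
\begin{equation}\label{du}
E_1u=e_1,\qquad E_2u=e_2,\qquad E_3u=-Au .
\end{equation}
In the coordinates $(u,z)$, left translation by $(\mathbf 0,s)$ is the isometry $(u,z)\mapsto(u,z+s)$. By~\eqref{du}, $|u'|\le1+\|A\||u|$ along any unit speed curve, so Gronwall's inequality gives
\begin{equation}\label{rho}
|u|\le\rho(r):=re^{\|A\|r}\quad\text{in }\cW(\G,r).
\end{equation}

\subsection{Functions on minimal surfaces.}
Surfaces are smooth and immersed, and may be one-sided. The symbols $\nabla,\nabla^2,\Delta$ refer to $X$, and $\nabla_M,\Delta_M$ to a surface $M$. Let $f$ be a smooth function on $X$. If $M$ is minimal with local unit normal $N$, then
\begin{equation}\label{lap}
\Delta_Mf=\trace\big(\nabla^2f|_{TM}\big)=\Delta f-\nabla^2f(N,N).
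\end{equation}
Where $\nabla f\ne0$, we set $\nu=\nabla f/|\nabla f|$ and
\[
\cH f=\Delta f-\nabla^2f(\nu,\nu)=|\nabla f|\,\dv\nu .
\]
Thus $\cH f$ is the trace of $\nabla^2f$ on the tangent plane to the level set of $f$. We have $\Delta_Mf-\cH f=\nabla^2f(\nu-N,\nu+N)$ and $|\nu-N||\nu+N|=2\sqrt{1-\langle\nu,N\rangle^2}=2|\nabla_Mf|/|\nabla f|$. Hence
\begin{equation}\label{compare}
|\Delta_Mf-\cH f|\le 2\,\frac{\|\nabla^2f\|}{|\nabla f|}\,|\nabla_Mf| .
\end{equation}

\subsection{Stable minimal surfaces.}
On a compact surface $M$, let $d$ denote the intrinsic distance to $\partial M$, with $d=\infty$ on any component without boundary. Stability enters only through the curvature estimate of Schoen~\cite{schoen}, extended to one-sided surfaces by Ros~\cite{ros}: \emph{there is a constant $C_0=C_0(X)$ such that the second fundamental form of every compact stable minimal surface in $X$ satisfies}
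\begin{equation}\label{curv}
|\II|\le C_0\quad\text{on }\{d\ge1\}.
\end{equation}
By the Gauss equation, \eqref{curv} implies that the Gauss curvature is at least $-\kappa^2$ on $\{d\ge1\}$, for some $\kappa=\kappa(X,C_0)>0$. Put $C_1=18+6\kappa$.

\begin{lemma}\label{omori}
Let $M$ be a compact surface satisfying~\eqref{curv}, and let $h\colon M\to[-c,c]$ be smooth, where $c>0$. If $L\ge1$ and $d(q)\ge L+1$, then there is a point $q'\in M$ with
\[
h(q')\ge h(q),\qquad |\nabla_Mh|(q')\le\frac{C_1c}{L},\qquad \Delta_Mh(q')\le\frac{C_1c}{L}.
\]
\end{lemma}

\begin{proof}
Let $t={\rm dist}_M(q,\cdot)$. The compact ball $\{t\le L\}$ lies in $\{d\ge1\}$. The function $h-3ct^2/L^2$ is at least $-c$ at $q$ and at most $-2c$ where $t=L$. So its maximum over the ball is attained at a point $q'$ with $t_0:=t(q')<L$, and $h(q')\ge h(q)$.

If $q'=q$, then $t^2$ is smooth near $q'$ and $\Delta_Mt^2(q')=4$. Otherwise, replace $t$ by $t_0/2+{\rm dist}_M(o,\cdot)$, where $o$ is the midpoint of a minimizing geodesic from $q$ to $q'$. The new function is smooth near $q'$, is nowhere smaller than the old one, and agrees with it at $q'$. Hence $q'$ is still a local maximum of $h-3ct^2/L^2$, and Laplacian comparison gives $\Delta_Mt(q')\le\kappa\coth(\kappa t_0/2)\le\kappa+2/t_0$.

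In both cases $|\nabla_Mt^2|\le2L$ and $\Delta_Mt^2\le6+2\kappa L$ at $q'$. The first and second derivative tests at $q'$ finish the proof.
\end{proof}

\section{Barrier functions in metric semidirect products.}\label{sec:bar}

In this section we construct the function to which Lemma~\ref{omori} will be applied. Stability plays no role here.

\subsection{Unimodular groups.}

\begin{proposition}\label{uni}
Suppose that $\tau=0$. There is a positive definite symmetric matrix $Q$ such that $f=\frac12\langle Qu,u\rangle$ has the following property. For each $c>0$ there are $a,b>0$ such that every minimal surface $M$ in $X$ satisfies
\begin{equation}\label{ineq1}
\Delta_Mf+b\,|\nabla_Mf|\ge a\quad\text{on }M\cap\{f\le c\}.
\end{equation}
\end{proposition}

\begin{proof}
We first choose $Q$ so that $\cH f>0$ outside $\G$. Note that $A^2=-DI$ by the Cayley--Hamilton theorem.

If $D>0$, take $Q=DI+A^TA$. Then $\langle Qu,Au\rangle=D\langle u,Au\rangle+\langle Au,A^2u\rangle=0$, so $E_3f=0$ and $\nu=Qu/|Qu|$. By~\eqref{div} and~\eqref{du}, $\dv\nu$ is the Euclidean divergence of $Qu/|Qu|$ in the $u$-plane. This is the curvature of an ellipse, so it is positive.

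If $D\le0$, take $Q=I$ and put $\sigma=\langle Au,u\rangle$ and $\eta=-E_3\sigma=|Au|^2-D|u|^2$. By~\eqref{div} and~\eqref{du},
\[
\nabla f=u-\sigma E_3,\qquad \Delta f=2+\eta,\qquad \langle\nabla f,\nabla\sigma\rangle=(2+\eta)\sigma .
\]
Differentiating $|\nabla f|^2=2f+\sigma^2$ along $\nabla f$ gives $\nabla^2f(\nabla f,\nabla f)=|\nabla f|^2+(2+\eta)\sigma^2$. Since $\sigma^2\le|Au|^2|u|^2\le\eta|u|^2$, we obtain
\[
|\nabla f|^2\,\cH f=(1+\eta)|u|^2-\sigma^2\ge|u|^2 .
\]

Now, in either case, consider the continuous functions
\[
F=\trace\big(\nabla^2f|_P\big),\qquad G=\big\|\,df|_P\big\|
\]
of a point $q\in\{f\le c\}$ and a plane $P\subset T_qX$. We claim that $F>0$ wherever $G=0$. If $q\notin\G$ and $G=0$, then $F=\cH f>0$. If $q\in\G$, then $\nabla^2f=\langle Q\,du,du\rangle$ is positive semidefinite with one-dimensional kernel, so again $F>0$.

The pairs $(q,P)$ form a compact set modulo the isometries $(u,z)\mapsto(u,z+s)$, which preserve $f$. Hence $F$ is bounded, and $G$ has a positive lower bound on $\{F\le0\}$. For large $b$, the function $F+bG$ is therefore positive, and it has a minimum $a>0$. By~\eqref{lap}, this proves~\eqref{ineq1}.
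\end{proof}

\subsection{Non-unimodular groups.}
The model for the next function is the hyperbolic sine of the signed distance to a totally geodesic plane in $\mathbb{H}^3$.

\begin{proposition}\label{nonuni}
Suppose that $\tau>0$. There are constants $m,m'>0$ and a smooth map $v\colon\R\to\R^2$ with $m\le|v|\le m'$ such that $\phi=\langle v(z),u\rangle$ has the following property. For each $c>0$ there is $b>0$ such that $|\nabla\phi|\le b$ and $\|\nabla^2\phi\|\le b$ in $\{|\phi|\le c\}$, and every minimal surface $M$ in $X$ satisfies
\begin{equation}\label{ineq2}
\big|\Delta_M\phi-\tau|v|\phi\big|\le b\,|\nabla_M\phi|\quad\text{on }M\cap\{|\phi|\le c\}.
\end{equation}
\end{proposition}

\begin{proof}
As $\tau>0$, the matrix $A^T$ has an eigenvalue with real part $\lambda>0$. Let $\xi\in\R^2$ be a corresponding eigenvector if this eigenvalue is real, and any non-zero vector otherwise. Define
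\[
w(z)=e^{zA^T}\xi,\qquad g(z)=\int_{-\infty}^z|w(s)|\,ds,\qquad v=\frac wg .
\]
The positive function $e^{-\lambda z}|w(z)|$ is constant in the first case and periodic in the second. So $|w|$ and $g$ both lie between positive multiples of $e^{\lambda z}$, which gives $m$ and $m'$.

Since $\phi=\langle\xi,\p\rangle/g(z)$ and $g'/g=|v|$, we have
\[
\nabla\phi=v-\phi|v|E_3,\qquad v'=A^Tv-|v|v .
\]
In $\{|\phi|\le c\}$, the components of $\nabla\phi$ in the frame $\{E_i\}$ are thus bounded, and so are their gradients. The fields $\nabla_{E_i}E_j$ are left invariant, so $\nabla^2\phi$ is bounded there too. Also, $|\nabla\phi|\ge m$.

Put $n=v/|v|$ and $\theta=\arctan\phi$, so that $\nu=\cos\theta\,n-\sin\theta\,E_3$. As $n$ is horizontal and its components depend only on $z$, \eqref{div} gives $\dv n=0$ and
\[
\dv\nu=\tau\sin\theta-\langle\nabla\theta,\ \sin\theta\,n+\cos\theta\,E_3\rangle=\tau\sin\theta .
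\]
The last equality holds because $\nabla\theta$ is parallel to $\nu$. Therefore $\cH\phi=\tau|\nabla\phi|\sin\theta=\tau|v|\phi$, and~\eqref{ineq2} follows from~\eqref{compare}.
\end{proof}

\section{Radius estimates for minimal surfaces with boundary in a cylinder.}\label{sec:rad}

We now combine Lemma~\ref{omori} with the functions of Section~\ref{sec:bar}.

\begin{theorem}\label{general}
Given a metric semidirect product $X$ and $r,C_0>0$, there is $R>0$ such that $d\le R$ on every compact minimal surface $M$ in $X$ that satisfies~\eqref{curv} and $\partial M\subset\cW(\G,r)$.
\end{theorem}

\begin{proof}
All constants below depend only on $X$, $r$ and $C_0$.

First suppose that $\tau=0$, and take $f$ from Proposition~\ref{uni}. That proposition gives $\Delta_Mf>0$ at every critical point of $f|_M$, so $f|_M$ has no interior maximum. By~\eqref{rho}, $0\le f\le c:=\|Q\|\rho(r)^2$ on $M$. Let $a,b$ correspond to this $c$. If $L\ge1$ and $d(q)\ge L+1$ for some $q\in M$, then Lemma~\ref{omori} and~\eqref{ineq1} give $a\le(1+b)C_1c/L$. So we may take $R=2+(1+b)C_1c/a$.

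From now on suppose that $\tau>0$, and take $v$ and $\phi$ from Proposition~\ref{nonuni}. At a critical point of $\phi|_M$ we have $\Delta_M\phi=\tau|v|\phi$. So $\phi|_M$ has neither a positive interior maximum nor a negative interior minimum. By~\eqref{rho}, $|\phi|\le c:=m'\rho(r)$ on $M$. Let $b$ correspond to this $c$. {\bf We claim that there is a constant $R_0>0$ such that}
\begin{equation}\label{flat}
|\nabla_M\phi|\le m/2\quad\text{on }\Omega:=\{d\ge R_0\}.
\end{equation}

Let $L\ge1$ and $d(q)\ge L+1$. Apply Lemma~\ref{omori} to $h=\pm\phi$, with the sign chosen so that $h(q)=|\phi(q)|$. By~\eqref{ineq2},
\[
\tau m|\phi(q)|\le\big(\tau|v|h\big)(q')\le\big(\Delta_Mh+b|\nabla_Mh|\big)(q')\le(1+b)C_1c/L .
\]
Hence $|\phi|\le C/L$ on $\{d\ge L+1\}$, for a constant $C$ independent of $L$. We may assume that $C\ge(1+C_0)b$. A unit speed geodesic $\alpha$ of $M$ that starts in $\{d\ge L+2\}$ is defined on $[0,1]$ and stays in $\{d\ge L+1\}$ during that time. Along it,
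\[
|(\phi\circ\alpha)''|=\big|\nabla^2\phi(\alpha',\alpha')+\langle\nabla\phi,\II(\alpha',\alpha')\rangle\big|\le C .
\]
Taylor's formula on $[0,s]$ with $s=L^{-1/2}$ gives
\[
|(\phi\circ\alpha)'(0)|\le\frac{2C}{Ls}+\frac{Cs}{2}\le\frac{3C}{\sqrt L}.
\]
The claim follows by fixing $L\ge1$ with $3C/\sqrt L\le m/2$ and setting $R_0=L+2$.

If $T$ is a horizontal unit vector tangent to $M$ at a point of $\Omega$, then~\eqref{flat} yields
\begin{equation}\label{angle}
|\langle T,v\rangle|=|T\phi|\le|v|/2 .
\end{equation}
In particular, the horizontal vector $v/|v|$ is not tangent to $M$ there, so $z|_M$ has no critical points in the compact set $\Omega$.

Let $q\in M$ satisfy $d(q)>R_0$, and let $\gamma$ be the level curve of $z|_M$ with $\gamma(0)=q$, parameterized by arc length. It can be continued for as long as it remains in $\Omega$. Along $\gamma$ the vector $v\in\R^2$ is constant, and $(u\circ\gamma)'=\gamma'$ by~\eqref{du}. Choose a unit vector $e\in\R^2$ orthogonal to $v$ with $\langle u(q),e\rangle\ge0$. By~\eqref{angle}, $|\langle\gamma',e\rangle|\ge1/2$ in $\Omega$. Orient $\gamma$ so that $\langle\gamma'(0),e\rangle>0$. Then, as long as $\gamma([0,s])\subset\Omega$,
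\[
|u(\gamma(s))|\ge\langle u(\gamma(s)),e\rangle\ge s/2 .
\]
Since $u$ is bounded on the compact surface $M$, there is a first $s_0>0$ with $d(\gamma(s_0))=R_0$. The point $\gamma(s_0)$ lies in $\cW(\G,r+R_0)$, so $s_0\le2\rho(r+R_0)$ by~\eqref{rho}. We conclude that
\[
d(q)\le R_0+s_0\le R:=R_0+2\rho(r+R_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Compact stable minimal surfaces satisfy~\eqref{curv} with $C_0=C_0(X)$, so Theorem~\ref{general} provides $R(r)$. If $\cW(\G,r)$ contained a complete stable minimal surface, then a smooth compact domain in it that contains an intrinsic ball of radius $R(r)+1$ would violate this bound.
\end{proof}

\begin{remark}
When $\tau>0$ we bound $M$ by barriers in only one horizontal direction, and the analogous barriers in the other direction can fail. Let $A={\rm diag}(1,\beta)$ with $-1<\beta<0$, and let $\psi=e^{-\beta z}y$. Then $\nabla\psi=E_2-\beta\psi E_3$ has length depending only on $\psi$, so the level sets of $\psi$ are the surfaces equidistant from $\{y=0\}$. The computation in Proposition~\ref{nonuni} gives $\cH\psi=\beta(1+\beta)\psi$. Thus the tubular neighborhoods of $\{y=0\}$ are strictly mean \emph{concave}, whereas the proof of Proposition~5.1 in the arXiv version of~\cite{mmp} asserts that they are mean convex. The argument above proves Theorem~\ref{main} for these groups without that assertion.
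\end{remark}

\begin{thebibliography}{99}

\bibitem{abd} L.~J. Al\'{\i}as, G.~P. Bessa and M.~Dajczer, The mean curvature of cylindrically bounded submanifolds, \emph{Math. Ann.} 345 (2009), 367--376.

\bibitem{calabi} E.~Calabi, An extension of E.~Hopf's maximum principle with an application to Riemannian geometry, \emph{Duke Math. J.} 25 (1958), 45--56.

\bibitem{dmr} B.~Daniel, W.~H. Meeks III and H.~Rosenberg, Half-space theorems and the embedded Calabi--Yau problem in Lie groups, arXiv:1012.1986.

\bibitem{jx} L.~Jorge and F.~Xavier, An inequality between the exterior diameter and the mean curvature of bounded immersions, \emph{Math. Z.} 178 (1981), 77--82.

\bibitem{mmp} W.~H. Meeks III, P.~Mira and J.~P\'erez, The geometry of stable minimal surfaces in metric Lie groups, arXiv:1610.07317 (2016).

\bibitem{mp} W.~H. Meeks III and J.~P\'erez, Constant mean curvature surfaces in metric Lie groups, \emph{Contemp. Math.} 570 (2012), 25--110.

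\bibitem{men} A.~Menezes, Periodic minimal surfaces in semidirect products, arXiv:1309.2552.

\bibitem{moya} D.~Moya, Vertically invariant minimal surfaces in unimodular semidirect products, arXiv:2307.14716.

\bibitem{omori} H.~Omori, Isometric immersions of Riemannian manifolds, \emph{J. Math. Soc. Japan} 19 (1967), 205--214.

\bibitem{ramos} A.~K. Ramos, The mean curvature equation on semidirect products $\R^2\rtimes_A\R$: height estimates and Scherk-like graphs, arXiv:1504.06684.

\bibitem{ros} A.~Ros, One-sided complete stable minimal surfaces, \emph{J. Differential Geom.} 74 (2006), 69--92.

\bibitem{schoen} R.~Schoen, Estimates for stable minimal surfaces in three dimensional manifolds, in \emph{Seminar on Minimal Submanifolds}, Ann. of Math. Stud. 103, Princeton University Press, 1983, 111--126.

\bibitem{yau} S.-T. Yau, Harmonic functions on complete Riemannian manifolds, \emph{Comm. Pure Appl. Math.} 28 (1975), 201--228.

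\end{thebibliography}

\end{document}
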